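# Joint extreme values of $L$-functions from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sourmelidis recently proved that any number $H$ of $\mathrm{GL}(1)$ and $\mathrm{GL}(2)$ $L$-functions take large values simultaneously on the critical line. His proof rests on lower bounds for twisted fractional moments. We replace those lower bounds by Jensen's inequality in a half-plane. The shorter proof also gives more: it removes a factor $\sqrt{H-1}$ lost in the exponent, and it allows the size of each $L$-function to be prescribed.

## 1. Introduction

Let $\mathcal S_0$ consist of the following functions, normalised so that the critical line is $\Re s=1/2$:

- in degree $1$, $\zeta(s)$ and the primitive Dirichlet $L$-functions;
- in degree $2$, the $L$-functions of holomorphic or Maass cuspidal newforms of any level and nebentypus.

Let $\theta$ be an admissible exponent towards the Ramanujan conjecture for $\mathrm{GL}(2)$ over $\mathbb Q$, at all places. By Kim and Sarnak [K] we may assume $\theta\le 7/64$. Throughout, $T\to\infty$ and
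$$\lambda=\log T,\qquad Z=\sqrt{\frac{\log T}{\log\log T}}.$$

### Previous results

Using Soundararajan's resonance method [So], Heap and Li [HL] studied the inequality
$$\max_{t\in[T,2T]}\ \min_{j\le H}|L_j(\tfrac12+it)|\ \ge\ \exp\Big(\sqrt{D/H}\;Z\Big),\qquad L_1,\dots,L_H\in\mathcal S_0. \tag{1}$$
They proved it unconditionally for $H=2$ and small $D$, with any $D<17/33$ allowed in degree 1. They also indicated a proof for three Dirichlet $L$-functions. For general $H$ they proved it for $D<1/2$ under the Generalised Riemann Hypothesis (GRH).

Sourmelidis observed that their estimates also cover $H=3$ and some cases with $H=4,5$. His main theorem is, to my knowledge, the only previous unconditional result of this strength for general $H$.

**Theorem** (Sourmelidis [S, Theorem 1.1]). *Let $H\geq2$ and $L_1,\dots,L_H\in\mathcal S_0$. Let $0<D<1/2$ if all $L_j$ have degree 1, and $0<D<\frac{1/2-\theta}{3+\theta}$ otherwise. Then for all large $T$,*
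$$\max_{t\in[T,2T]}\ \min_{j\le H}|L_j(\tfrac12+it)|\ \ge\ \exp\bigg(\sqrt{\frac{D}{H(H-1)}}\;Z\bigg).$$

### New results

Put
$$\Delta_1=\frac12,\qquad \Delta_2=\frac{1/2-\theta}{5/2+\theta}.$$

**Theorem 1.** *Let $L_1,\dots,L_H\in\mathcal S_0$ be distinct, with largest degree $d$. Let $v_1,\dots,v_H$ be real numbers with $|v|^2:=\sum v_j^2<\Delta_d$. Then for all large $T$ there is $t\in[T,2T]$ such that*
$$\log|L_j(\tfrac12+it)|=(v_j+o(1))Z\qquad(1\le j\le H).$$

**Corollary 2.** *For any $L_1,\dots,L_H\in\mathcal S_0$ with largest degree $d$, and any $0<D<\Delta_d$, inequality (1) holds for all large $T$.*

To deduce the corollary, delete repetitions and take every $v_j=\sqrt{D'/H}$ with $D<D'<\Delta_d$.

Since $\Delta_2>\frac{1/2-\theta}{3+\theta}$, Corollary 2 contains Sourmelidis's theorem and improves $H(H-1)$ to $H$. For Dirichlet $L$-functions it gives unconditionally the bound that Heap and Li obtained for general $H$ under GRH.

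### The simplification

The proof in [S] has two parts:

1. an upper bound for the second moment of each $L_j$ against a resonator, quoted from [HL];
2. a lower bound for a small fractional moment of $L_1\cdots L_H$ against that resonator.

The second part is the bulk of the work [S, §5]. It adapts Heath-Brown's method, using Dirichlet polynomial approximations to a fractional power, two applications of Gabriel's convexity theorem, and matching upper and lower mean values off the critical line.

Here the second part disappears. We prove the upper bound for shifted $L$-functions, which takes no extra effort. It says that $\log|L_j|$ is rarely much larger than its predicted value. Jensen's inequality says that, on average over the shift, $\log|L_j|$ is at least its predicted value minus $O(1)$. So each $\log|L_j|$ is close to its prediction in $L^1$, and $L^1$ estimates can be added over $j$. No product of different $L$-functions appears.

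Bounding a mean of $\log|L|$ from below by subharmonicity is a classical idea, as in Littlewood's lemma; see [BSY] for the Poisson form. Heap and Li noted that upper bounds alone give simultaneous *small* values. The new point is that, with shifts, they also give large values.

Implied constants may depend on the $L$-functions and on all fixed parameters.

## 2. Standard facts

Let $L(s)=\sum a(n)n^{-s}\in\mathcal S_0$ have degree $d$.

**(A) Size** [IK, Ch. 5]. The function $a$ is multiplicative and $|a(n)|\le\tau(n)n^\theta$, where $\tau$ is the divisor function. The Euler product gives $|L(\frac32+it)|\gg1$. On $\Re s\ge\frac12$, the function $\frac{s-1}{s}L(s)$ is holomorphic and $O(|s|)$.

**(B) Prime sums** [HL, §2]. For distinct $L_1,\dots,L_H\in\mathcal S_0$ with coefficients $a_j(n)$, and large $x<y$, Selberg orthogonality gives
$$\sum_{x<p\le y}\frac{a_i(p)\overline{a_j(p)}}{p\log p}=\delta_{ij}\Big(\frac1{\log x}-\frac1{\log y}\Big)+O\Big(\frac1{\log^2x}\Big).$$
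Also $\sum_{p\le x}|a(p)|^4/p\ll\log\log x$.

**(C) The twisted second moment.** Fix a smooth $w\ge0$, supported in $[1,2]$ and equal to $1$ on $[\frac98,\frac{15}8]$. For large primes $p$, and squarefree $h,k$ composed of such primes, put
$$b_p(z)=\frac{\sum_{m\ge0}a(p^{m+1})\overline{a(p^m)}\,p^{-(2m+1)(1/2+z)}}{\sum_{m\ge0}|a(p^m)|^2p^{-m(1+2z)}},\qquad B_{h,k}(z)=\prod_{\substack{p\mid k\\ p\nmid h}}b_p(z)\prod_{\substack{p\mid h\\ p\nmid k}}\overline{b_p(\bar z)}.$$
Fix $0<\Delta<\Delta_d$ and let $X=T^\Delta$. There are constants $c,p_0>0$ and a function $K_T(z)\ll\lambda$ on the circle $|z|=1/\lambda$ such that
$$\frac1T\int w\Big(\frac tT\Big)|L(\tfrac12+it)|^2\Big(\frac kh\Big)^{it}dt=\oint_{|z|=1/\lambda}K_T(z)B_{h,k}(z)\frac{dz}z+O\Big(\frac1{XT^{c}}\Big) \tag{2}$$
for all squarefree $h,k\le X$ with no prime factor below $p_0$.

This is the usual twisted second moment formula for a single $L$-function (compare [Y], [B], [AT]). Formulas of this kind also underlie the estimate that [S] quotes from [HL]. Published versions vary in generality, so the Appendix gives the standard derivation of (2).

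## 3. An upper bound forces a lower bound

Let $d\nu(u)=\dfrac{du}{\pi(1+u^2)}$, a probability measure on $\mathbb R$. If $F$ is bounded and holomorphic on $\Re s\ge\frac12$, then
$$\log|F(\tfrac32)|\le\int\log|F(\tfrac12+iu)|\,d\nu(u). \tag{3}$$
This is Jensen's inequality for the disc, carried to the half-plane [G, Ch. II, §4].

**Lemma 3.** *Let $L\in\mathcal S_0$, and let $\mu$ be a probability measure on $[T,2T]$. Let $P$ be a Dirichlet polynomial with $P(\frac32)\ll1$ and $P(s)\ll\lambda$ for $\Re s\ge\frac12$. Put*
$$f(t,u)=\log|L(\tfrac12+it+iu)|-\Re P(\tfrac12+iu).$$
*If $\int e^{2f(t,u)}\,d\mu(t)\ll\lambda$ uniformly for $|u|\le T/8$, then*
$$\iint|f(t,u)|\,d\mu(t)\,d\nu(u)\le\log\lambda+O(1).$$

*Proof.* For each $t\in[T,2T]$, the function
$$F_t(s)=\frac{s+it-1}{s+it}\cdot\frac{L(s+it)\,e^{-P(s)}}{s+\frac12}$$
is bounded and holomorphic on $\Re s\ge\frac12$, by (A). It satisfies $|F_t(\frac32)|\gg1$. The first factor has modulus $1$ on the critical line, so $\log|F_t(\frac12+iu)|\le f(t,u)$. Hence (3) gives, uniformly in $t$,
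$$\int f(t,u)\,d\nu(u)\ge-O(1).$$

Let $f^+=\max(f,0)$, so that $2f^+\le\log(1+e^{2f})$. For $|u|\le T/8$, concavity of the logarithm gives
$$\int2f^+(t,u)\,d\mu(t)\le\log\Big(1+\int e^{2f(t,u)}\,d\mu(t)\Big)\le\log\lambda+O(1).$$
For $|u|>T/8$ we have $f^+\ll\log|u|$ by (A), so these $u$ contribute $O(1)$ to $\iint f^+\,d\mu\,d\nu$. The lemma follows from $|f|=2f^+-f$. ∎

## 4. The resonator

We use Soundararajan's resonator [So], adapted to several $L$-functions as in [AP] and [HL], with weights $v_j$.

In the setting of Theorem 1, fix $\Delta$ with $|v|^2<\Delta<\Delta_d$. Then fix $1<\alpha<\beta$ with
$$\kappa:=\frac1\alpha-\frac1\beta>\frac{|v|^2}{\Delta}.$$
In this section $p$ runs over the primes in $(\lambda^\alpha,\lambda^\beta]$. Let $r$ be the multiplicative function supported on squarefree products of these primes, with
$$r(p)=\frac{\sqrt{\lambda\log\lambda}}{\kappa\sqrt p\,\log p}\sum_{j\le H}v_ja_j(p).$$
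Put $X=T^\Delta$, $\eta=\lambda^{-1/4}$, and
$$R(t)=\sum_{n\le X}r(n)n^{-it},\qquad P_j(s)=\sum_p\frac{a_j(p)\overline{r(p)}}{1+|r(p)|^2}\,p^{-s}.$$
Let $\mu$ be the probability measure on $[\frac54T,\frac74T]$ proportional to $|R(t)|^2dt$.

Write $a^*(p)=1+\sum_j|a_j(p)|$. By (B),
$$\sum_p\frac{a_i(p)\overline{a_j(p)}}{p\log p}=\frac{\kappa\delta_{ij}+o(1)}{\log\lambda},\qquad \sum_p\frac{a^*(p)^2}{p\log p}\ll\frac1{\log\lambda}.$$
Substituting the definition of $r(p)$ gives
$$\sum_p|r(p)|^2\log p=\Big(\frac{|v|^2}\kappa+o(1)\Big)\lambda,\qquad \sum_p\frac{a_j(p)\overline{r(p)}}{\sqrt p}=(v_j+o(1))Z,\qquad \sum_p\frac{a^*(p)|r(p)|}{\sqrt p}\ll Z. \tag{4}$$
In particular,
$$P_j(s)\ll Z\quad(\Re s\ge\tfrac12),\qquad\text{and}\qquad P_j(\tfrac32)\ll\sum_p p^{\theta-3/2}\ll1. \tag{5}$$

Since $r(p)\ll a^*(p)\sqrt{\lambda/p}$, dropping the denominators $1+|r(p)|^2$ changes $P_j(\frac12+iu)$ by at most
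$$\sum_p\frac{a^*(p)|r(p)|^3}{\sqrt p}\ll\lambda^{3/2-\alpha}\sum_p\frac{a^*(p)^4}p=o(Z).$$
Here we used (B) and $\alpha>1$. For $|u|\le\eta$ we have $p^{-iu}=1+o(1)$ uniformly. So (4) gives
$$P_j(\tfrac12+iu)=(v_j+o(1))Z\qquad\text{uniformly for }|u|\le\eta. \tag{6}$$

**Lemma 4.** *For each $j$, uniformly for $|u|\le T/8$,*
$$\int|L_j(\tfrac12+it+iu)|^2\,d\mu(t)\ll\lambda\,e^{2\Re P_j(1/2+iu)}.$$

*Proof.* Drop the index $j$. Put $N=\prod_p(1+|r(p)|^2)$ and $\rho(n)=r(n)n^{iu}$, so that
$$|R(t-u)|^2=\sum_{h,k\le X}\rho(h)\overline{\rho(k)}\,(k/h)^{it}.$$
In view of (2), we must bound $\sum_{h,k\le X}\rho(h)\overline{\rho(k)}B_{h,k}(z)$ for $|z|=1/\lambda$. We have $p^{-z}=1+O(\lambda^{-1}\log\lambda)$ and $p^{3\theta-1}\le\lambda^{-1/2}$. Hence
$$b_p(z)=\frac{a(p)}{p^{1/2+z}}+O(p^{3\theta-3/2})=\frac{a(p)}{\sqrt p}+O\Big(\frac{a^*(p)}{\sqrt{p\lambda}}\Big). \tag{7}$$

*The complete sum.* By multiplicativity and (7),
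$$\sum_{h,k\ge1}\rho(h)\overline{\rho(k)}B_{h,k}(z)=\prod_p\Big(1+|r(p)|^2+\overline{\rho(p)}\,b_p(z)+\rho(p)\overline{b_p(\bar z)}\Big)=N\prod_p(1+y_p+\delta_p),$$
where
$$y_p=2\Re\frac{a(p)\overline{\rho(p)}}{\sqrt p\,(1+|r(p)|^2)},\qquad \delta_p\ll\frac{a^*(p)|r(p)|}{\sqrt{p\lambda}}.$$
Since $|y_p|\le|a(p)|/\sqrt p<1$, we have $|1+y_p+\delta_p|\le e^{y_p+|\delta_p|}$. Moreover $\sum y_p=2\Re P(\frac12+iu)$, and $\sum|\delta_p|\ll1$ by (4). So the complete sum is $O(Ne^{2\Re P(1/2+iu)})$.

*The tail.* We use Rankin's trick. If $\max(h,k)>X$, then $(\operatorname{lcm}(h,k)/X)^\eta\ge1$. Therefore
$$\begin{aligned}\sum_{\max(h,k)>X}|r(h)r(k)B_{h,k}(z)|&\le X^{-\eta}\prod_p\Big(1+p^\eta|r(p)|^2+O\Big(\frac{a^*(p)|r(p)|}{\sqrt p}\Big)\Big)\\ &\le N\exp\Big(-\eta\Delta\lambda+\sum_p(p^\eta-1)|r(p)|^2+O(Z)\Big)\\ &\le N\exp(-c'\lambda^{3/4})\end{aligned} \tag{8}$$
for some $c'>0$. The last step uses $p^\eta-1\sim\eta\log p$, the first estimate in (4), and $|v|^2/\kappa<\Delta$.

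*Conclusion.* By Cauchy–Schwarz, $(\sum_{n\le X}|r(n)|)^2\le XN$. So the error terms in (2) contribute $O(NT^{-c})$. Since $P(\frac12+iu)\ll Z$, both this and (8) are $O(Ne^{2\Re P(1/2+iu)})$. Thus
$$\int w\Big(\frac tT\Big)|L(\tfrac12+it)|^2|R(t-u)|^2\,dt\ll TN\lambda\,e^{2\Re P(1/2+iu)}.$$
Replace $t$ by $t+u$, and note that $w((t+u)/T)=1$ on the support of $\mu$.

It remains to normalise. As $B_{h,h}=1$, the terms $h=k$ in (8) show that $\sum_{n\le X}|r(n)|^2\sim N$. The mean value theorem for Dirichlet polynomials then gives
$$\int_{5T/4}^{7T/4}|R(t)|^2dt=\Big(\frac T2+O(X)\Big)\sum_{n\le X}|r(n)|^2\gg TN.$$
Dividing proves the lemma. ∎

## 5. Proof of Theorem 1

Put $f_j(t,u)=\log|L_j(\frac12+it+iu)|-\Re P_j(\frac12+iu)$. By (5) and Lemma 4, Lemma 3 applies to every $f_j$ with the same measure $\mu$. Adding over $j$ gives
$$\iint\sum_{j\le H}|f_j(t,u)|\,d\mu(t)\,d\nu(u)\ll\log\lambda.$$
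Since $\nu([-\eta,\eta])\gg\eta$, there are $t\in[\frac54T,\frac74T]$ and $|u|\le\eta$ with
$$\sum_{j\le H}|f_j(t,u)|\ll\lambda^{1/4}\log\lambda=o(Z).$$
By (6), the point $t+u\in[T,2T]$ satisfies
$$\log|L_j(\tfrac12+i(t+u))|=(v_j+o(1))Z\qquad\text{for every }j.\qquad∎$$

## Appendix. Derivation of formula (2)

This is the standard argument of [Y], [B] and [AT], and no novelty is claimed for it. Below, $\varepsilon>0$ is small and $A$ is arbitrarily large. We use two published results.

**Rankin–Selberg theory.** The series $G(s)=\sum|a(n)|^2n^{-s}$ continues to $\Re s\ge1-\frac1d+\varepsilon$ with polynomial growth. Its only singularity there is a simple pole at $s=1$. For $d=1$ it is $\zeta(s)$ with finitely many Euler factors removed.

**Shifted convolution sums.** Let $d=2$, $\ell\ne0$ and $Y\ge1$, and let $W_1,W_2$ be smooth and supported in $[\frac14,4]$. Then, for an absolute constant $J$,
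$$\sum_{hm-kn=\ell}\frac{a(m)\overline{a(n)}}{\sqrt{mn}}W_1\Big(\frac{hm}Y\Big)W_2\Big(\frac{kn}Y\Big)\ll\gcd(\ell,hk)\,(hk)^{1/2+\varepsilon}\,Y^{\theta-1/2+\varepsilon}\,\|W_1\|_{C^J}\|W_2\|_{C^J}. \tag{9}$$

This is the spectral decomposition of Blomer and Harcos [BH, Theorem 2 and Remark 12], estimated trivially; they allow any central character. Up to factors $(hkY)^\varepsilon$, the spectral coefficients are $O(\gcd(\ell,hk)|\ell|^{\theta-1/2})$. Up to the same factors, the spectral weights have $L^1$ norm $O((hk)^{1/2}(|\ell|/Y)^{1/2-\theta})$ times the norms of $W_1,W_2$. These bounds are restated in classical language in [AT, §5].

**Step 1: the approximate functional equation.** Let $\Lambda(s)=\gamma(s)L(s)$ be the completed $L$-function. For $s=\frac12+it$ put
$$g_t(z)=\frac{\gamma(s+z)\overline{\gamma(s+\bar z)}}{|\gamma(s)|^2},\qquad \Phi_z(\xi)=e^{z^2}T^{-dz}\int w(x)\,g_{Tx}(z)\,e^{i\xi x}\,dx.$$
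Let $\Re z$ lie in a fixed compact subset of $(-\frac1{2d},\infty)$. Stirling's formula gives $t^j\partial_t^jg_t(z)\ll_j T^{d\Re z}e^{O(|z|)}$ for $t\in[T,2T]$. Integration by parts then gives
$$\Phi_z^{(j)}(\xi)\ll_{j,A}(1+|z|)^{-A}(1+|\xi|)^{-A}. \tag{10}$$

By the functional equation, $\Lambda(s+z)\overline{\Lambda(s+\bar z)}$ is even in $z$. Cauchy's theorem therefore yields
$$|L(s)|^2=\frac1{\pi i}\int_{(1)}L(s+z)\overline{L(s+\bar z)}\,g_t(z)\,e^{z^2}\frac{dz}z+O(e^{-T}),$$
where the error comes from the poles when $L=\zeta$. So, up to $O(e^{-T})$, the left side of (2) equals
$$\frac1{\pi i}\sum_{m,n\ge1}\frac{a(m)\overline{a(n)}}{\sqrt{mn}}\int_{(1)}\Big(\frac{T^d}{mn}\Big)^z\,\Phi_z\Big(T\log\frac{kn}{hm}\Big)\frac{dz}z. \tag{11}$$

**Step 2: the diagonal $hm=kn$.** Comparing Euler factors, these terms sum to
$$\int_{(1)}K_T(z)B_{h,k}(z)\frac{dz}z,\qquad K_T(z):=\frac1{\pi i}\,G(1+2z)\,T^{dz}\,\Phi_z(0).$$
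Note that $K_T(z)\ll\lambda$ on $|z|=1/\lambda$.

For $p\geq p_0$, the function $b_p$ is holomorphic and bounded by $1$ on $\Re z>-\frac1{2d}$. Indeed, for $d=1$ it equals $a(p)p^{-1/2-z}$. For $d=2$ its numerator is $O(p^{\theta-1/4})$ and its denominator is $1+O(p^{2\theta-1/2})$.

Move the contour to $\Re z=-\frac1{2d}+\varepsilon$. The pole at $0$ gives the main term of (2). The new integral is $O(T^{-1/2+2\varepsilon})$, which is acceptable because $\Delta<\frac12$.

**Step 3: the off-diagonal terms.** In each term of (11), the contour may be moved to any line $\Re z>0$. By (10), the terms with $mn\gg T^{d+\varepsilon}$ or $|\log(kn/hm)|\gg T^{\varepsilon-1}$ then have absolute values summing to $O(T^{-10})$.

If $d=1$, nothing else remains. For $hm\ne kn$ and $mn\le T^{1+\varepsilon}$ we have
$$|\log(kn/hm)|\gg(hkmn)^{-1/2}\ge T^{-\Delta-1/2-\varepsilon/2}\ge T^{\varepsilon-1}.$$

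If $d=2$, put $\ell=hm-kn$. Insert a smooth dyadic partition of unity $\sum_YW(hm/Y)$, with $W$ supported in $[\frac12,2]$. By the above we may assume $0<|\ell|\le YT^{\varepsilon-1}$. Then $kn/Y\in[\frac13,3]$ and $mn\asymp Y^2/(hk)$, so we may also assume $Y\le\sqrt{hk}\,T^{1+\varepsilon}$.

Take $\Re z=\varepsilon$. For given $Y,\ell,z$, the sum over $m,n$ is $(T^2hk/Y^2)^z$ times the sum in (9), with
$$W_1(x)=W(x)\,x^{-z}\,\Phi_z\Big(T\log\Big(1-\frac{\ell}{Yx}\Big)\Big),\qquad W_2(x)=U(x)\,x^{-z}.$$
Here $U$ is a fixed smooth function supported in $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$.

Since $T|\ell|/Y\le T^\varepsilon$, (10) gives $\|W_1\|_{C^J}\|W_2\|_{C^J}\ll T^{O(\varepsilon)}(1+|z|)^{-2}$. Also $\sum_{0<|\ell|\le M}\gcd(\ell,hk)\le2M\tau(hk)$. By (9), the off-diagonal terms therefore contribute
$$\ll T^{O(\varepsilon)}\sum_Y\frac YT\,(hk)^{1/2}Y^{\theta-1/2}\ll(hk)^{3/4+\theta/2}\,T^{\theta-1/2+O(\varepsilon)}\le X^{3/2+\theta}\,T^{\theta-1/2+O(\varepsilon)}.$$
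For small $\varepsilon$ this is $O(X^{-1}T^{-c})$, because $\Delta(\frac52+\theta)<\frac12-\theta$. This proves (2). ∎
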